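# An elementary computation of the homomorphisms between standard modules for the bouquet quiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short algebraic proof of Tsvelikhovsky's description of the homomorphisms between standard objects in category $\mathcal O$ for the quantized quiver variety $\overline{\mathcal A}_\lambda(2,\ell)$. After we invert one quadratic invariant and adjoin its square root, the standard modules have bases of monomials, and the homomorphisms can be read off from a $2\times2$ table.

## 1. The theorem

Let $\ell\ge2$, $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$ and $R=\mathfrak g^\ell\oplus(\mathbb C^2)^*$. Put
$$A=\overline{\mathcal A}_\lambda(2,\ell)=\big(D(R)/D(R)\{\xi_R-\lambda\operatorname{tr}\xi:\xi\in\mathfrak{gl}_2\}\big)^{GL_2}.$$
Let $n_p\in A$ be the Euler operator of the $p$-th copy of $\mathfrak g$. The *degree* of a vector is its joint eigenvalue for $n_1,\dots,n_\ell$. The degree of an operator is its joint eigenvalue for the $\operatorname{ad}n_p$. Degrees are compared lexicographically.

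Fix a one-parameter subgroup $\nu$ with weights $d=(d_1,\dots,d_\ell)$, where $d_p\ge2d_{p+1}>0$. This includes the case $d_1\gg\dots\gg d_\ell>0$ of [Ts]. An element of degree $\delta$ has $\nu$-weight $-d\cdot\delta$. (The opposite sign convention is equivalent, by Fourier transform on $\mathfrak g^\ell$.) Superscripts on $A$ refer to $\nu$-weights.

Category $\mathcal O$ consists of the finitely generated $A$-modules on which $A^{\ge0}$ acts locally finitely. A vector is *singular* if $A^{>0}$ kills it. The *standard modules* are $(A/AA^{>0})\otimes_{C_\nu(A)}E$, where $E$ is a simple module over $C_\nu(A)=A^0/(A^0\cap AA^{>0})$.

Assume throughout that
$$\lambda\notin\{1-\ell,2-\ell,\dots,\ell-2\}\cup\{-\tfrac12\}.$$
By (2) below, $A$ depends only on $\lambda(\lambda+1)$, so we may also assume $\operatorname{Re}\lambda\ge-\frac12$.

Write $\bar k=2\ell+1-k$. Each $i\in\{1,\dots,2\ell\}$ equals $k$ or $\bar k$ for a unique $k\le\ell$. Attach to $i$ the data
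$$\kappa=\begin{cases}-\lambda,&i=k,\\ \lambda+1,&i=\bar k,\end{cases}\qquad t=\kappa+\ell-k-1,\qquad \mu_i=(\underbrace{0,\dots,0}_{k-1},t,\underbrace{-1,\dots,-1}_{\ell-k}).$$
Our assumption on $\lambda$ gives
$$t\neq0,\qquad t\ne-1\text{ if }k>1,\qquad \lambda(\lambda+1)\neq0,\qquad -\lambda\ne\lambda+1.\tag{1}$$
Define
$$\Delta_i=A\Big/\Big(AA^{>0}+\sum_pA(n_p-\mu_{i,p})\Big).$$
In the range considered in [Ts] we have $\mu_1<\dots<\mu_{2\ell}$, so the numbering follows the highest weight order.

**Theorem.** *The standard modules are $\Delta_1,\dots,\Delta_{2\ell}$. Every space $\operatorname{Hom}(\Delta_i,\Delta_j)$ has dimension at most one.*

**(a)** *If $\lambda\in\mathbb Z$, the nonzero maps between distinct standard modules are exactly*

- *$\Delta_i\to\Delta_{i-1}$ for $2\le i\le2\ell$, $i\ne\ell+1$;*
- *$\Delta_{\ell+2}\to\Delta_\ell$ and $\Delta_{\ell+1}\to\Delta_{\ell-1}$;*
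- *$\Delta_{\bar k}\to\Delta_k$ for $1\le k\le\ell-1$.*

**(b)** *If $\lambda\in\frac12+\mathbb Z$, they are exactly $\Delta_{\bar k}\to\Delta_k$ for $1\le k\le\ell$.*

**(c)** *If $\lambda\notin\frac12\mathbb Z$, then $\mathcal O$ is semisimple.*

### Previous work and what is new

This is the main theorem of Tsvelikhovsky [Ts, §6.4], whose proof is the only one I know. It uses abelian localization (proved through Harish-Chandra bimodules), the highest weight theory of [BLPW2], hypertoric category $\mathcal O$, a restriction functor defined by formal completion, parabolic induction, Ringel duality for cross-walling functors, and induction on $\ell$.

The proof below uses none of these results. Besides PBW, it needs three classical facts.

- **(F1)** $D(\mathbb C^2)^{\mathbb C^\times}/(\mathrm{Euler}-2\lambda)\cong U_\lambda:=U(\mathfrak g)/(\Omega-\lambda(\lambda+1))$. Here $[h,e]=e$, $[h,f]=-f$, $[e,f]=2h$ and $\Omega=fe+h(h+1)$.
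- **(F2)** The polynomial $SO_3$-invariants of vectors in $\mathbb C^3$ are generated by dot products and triple products [We].
- **(F3)** If a reductive group $K$ acts freely on a smooth affine variety $Y$, then $D(Y/K)=(D(Y)/D(Y)\mathfrak k)^K$ [Sch].

Three ideas are borrowed. Passing to the locus where one matrix is regular semisimple comes from [Ts], which follows [BE] and [Lo]. Describing weight modules by walls comes from [MV] and [BLPW1]. Inverting a root vector is a standard device in Lie theory [De].

We also cover more parameters. Part (a) has the same range as in [Ts]. In our normalization, [Ts] has (b) for $\lambda\ge\ell-\frac12$ and (c) for real $\lambda>\ell-2$. The words "none of the above" in its statement of (c) must be read as in its proof, namely "neither an integer nor a half-integer": by (b), $\mathcal O$ is not semisimple at $\lambda=\ell-\frac32$.

## 2. The standard modules

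Let $G=PGL_2=SO_3$ and $W=D(\mathfrak g^\ell)$, and let $C\in W^G$ be the image of $\Omega$. Reducing first by the centre of $GL_2$ and using (F1), we see that $A$ is the reduction of $W\otimes U_\lambda$ by $G$. By PBW, the quotient of $W\otimes U(\mathfrak g)$ by the left ideal generated by the diagonal $\mathfrak g$ is $W$. On this quotient $1\otimes\Omega$ acts as right multiplication by $C$. Hence
$$A=W^G/(C-\lambda(\lambda+1)).\tag{2}$$

Choose an orthonormal basis of $\mathfrak g$ for the form $\frac12\operatorname{tr}(\xi\eta)$. Let $X_p$ and $Y_p$ be the vectors of coordinates and of partial derivatives on the $p$-th copy of $\mathfrak g$. Put $L_p=X_p\times Y_p$. Then $n_p=X_p\cdot Y_p$ and $C=-|\sum_p L_p|^2$, where $|L|^2=L\cdot L$. Put
$$q=|X_\ell|^2.$$

By (F2) applied to $\operatorname{gr}W^G$, the algebra $W^G$ is spanned by ordered monomials in the dot and triple products of the $X_p,Y_p$. The generators of degree zero are the $n_p$. For every other generator, its degree $\delta$ has the same sign as $d\cdot\delta$, because $d_p\ge2d_{p+1}$. Order the generators with the positive ones first, then the $n_p$, then the negative ones.

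Let $I$ be the left ideal generated by the negative generators. The ordered monomials show that $I$ contains every homogeneous element with $\delta<0$ or $d\cdot\delta<0$. So its image in $A$ is $AA^{>0}$. They also show that $C_\nu(A)$ is a quotient of $\mathbb C[n_1,\dots,n_\ell]$.

**Lemma 1.** *Evaluation at $\mu_1,\dots,\mu_{2\ell}$ identifies $C_\nu(A)$ with $\mathbb C^{2\ell}$. No power of $q$ kills the generator of $\Delta_i$.*

*Proof. Relations.* We compute modulo $I$. For $p\neq s$ put $T_{ps}=T_{sp}=\sum_{a,b}X_p^aX_s^bY_p^bY_s^a$, with superscripts denoting components. If $p<s$, then $T_{ps}+n_p=(X_p\cdot Y_s)(X_s\cdot Y_p)\in I$. Thus $T_{ps}\equiv-n_{\min(p,s)}$.

On a single copy of $\mathbb C^3$, expanding the cross products gives
$$L^aL^b=\delta_{ab}(|X|^2|Y|^2-n^2)-X^aX^b|Y|^2-|X|^2Y^aY^b+X^aY^b(n-1)+X^bY^an.$$
Take this identity on the $s$-th copy, multiply by $X_p^aY_p^b$, and sum over $a,b$. The left side becomes $(X_p\cdot L_s)(Y_p\cdot L_s)\in I$. Since $|Y_s|^2$ and $Y_p\cdot Y_s$ lie in $I$, and $In_s\subset I$, the right side is congruent to $-n_pn_s^2+T_{ps}n_s$. Using both orders of the two indices, we get
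$$n_pn_s(n_s+1)\equiv0,\qquad n_p^2(n_s+1)\equiv0\qquad(p<s).\tag{3}$$
Also $|L_p|^2\equiv-n_p(n_p+1)$, and $L_p\cdot L_s=(X_p\cdot X_s)(Y_p\cdot Y_s)-T_{ps}\equiv n_p$ for $p<s$. Hence
$$C\equiv\sum_pn_p\big(n_p+1-2(\ell-p)\big).\tag{4}$$

Every solution of (3) has the form $(0,\dots,0,t,-1,\dots,-1)$. If $t=\kappa+\ell-k-1$ is in position $k$, the right side of (4) is $\kappa(\kappa-1)$. This equals $\lambda(\lambda+1)$ exactly at the $2\ell$ distinct points $\mu_i$.

These points are reduced. Indeed, in the local ring at $\mu_i$, (1) and (3) give $n_p=0$ for $p<k$ and $n_p=-1$ for $p>k$. Then (4) gives a quadratic equation for $n_k$ with distinct roots.

*Existence.* Write the $p$-th matrix as $\begin{pmatrix}z_p&x_p\\y_p&-z_p\end{pmatrix}$. Consider the $W$-module
$$F=\mathbb C[x_1,\dots,x_{k-1},y_1,\dots,y_\ell,z_1,\dots,z_\ell]\otimes x_k^t\mathbb C[x_k^{\pm1}]\otimes\bigotimes_{p>k}\mathbb C[x_p^{\pm1}]/\mathbb C[x_p]$$
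and its vector $v=x_k^tx_{k+1}^{-1}\cdots x_\ell^{-1}$, of degree $\mu_i$. Invariant operators commute with $\sum_p(x_p\partial_{x_p}-y_p\partial_{y_p})$. A monomial of $F$ with the same eigenvalue as $v$ is $v$ times a product of factors
$$x_p/x_k\ \ (p<k),\qquad x_k/x_p\ \ (p>k),\qquad x_ky_p,\qquad z_p.\tag{5}$$
All these factors have positive degree, so $Iv=0$. By (4), $Cv=\lambda(\lambda+1)v$. Thus $W^Gv$ is a nonzero quotient of $\Delta_i$, and every $\mu_i$ occurs. Finally, $q=z_\ell^2+x_\ell y_\ell$ is monic in $z_\ell$, so it acts injectively on $F$. ∎

So the $\Delta_i$ are the standard modules. We record three consequences.

- **(S1)** $\operatorname{Hom}(\Delta_i,M)$ is the space of singular vectors of degree $\mu_i$ in $M$. Every singular vector is a sum of such vectors.
- **(S2)** $\Delta_i$ is spanned by monomials in the positive generators applied to its generating vector. So $\Delta_i\in\mathcal O$, its degrees lie in $\mu_i+\mathbb Z^\ell$ and are $\ge\mu_i$, and degree $\mu_i$ occurs once. In particular, $\operatorname{End}\Delta_i=\mathbb C$.
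- **(S3)** Every nonzero $A^{\ge0}$-submodule of an object of $\mathcal O$ contains a nonzero singular vector. To find one, take a nonzero finite-dimensional submodule, and in it an eigenvector of $\sum d_pn_p$ whose eigenvalue has least real part.

**Proof of (c).** If $\lambda\notin\frac12\mathbb Z$, the $\mu_i$ are pairwise incongruent modulo $\mathbb Z^\ell$. Every object of $\mathcal O$ is a direct sum according to the classes of its generalized degrees modulo $\mathbb Z^\ell$. Let $M\ne0$ be one summand.

By (S1) and (S3), the class of $M$ contains a unique $\mu_i$, and every nonzero subquotient of $M$ contains the degree $\mu_i$. They also show that $d\cdot(\delta-\mu_i)\ge0$ for all generalized degrees $\delta$ of $M$. Hence the generalized eigenspace $M_{\mu_i}$ consists of singular vectors.

The resulting map $\Delta_i\otimes M_{\mu_i}\to M$ is bijective in degree $\mu_i$, so its kernel and cokernel vanish. Every nonzero submodule of $\Delta_i$ contains the degree $\mu_i$, so $\Delta_i$ is simple. ∎

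From now on $\lambda\in\frac12\mathbb Z$, and therefore $\lambda>0$.

## 3. Inverting $q$

Since $\operatorname{ad}q$ is locally nilpotent, the powers of $q$ form an Ore set in $A$.

**Lemma 2.** *Unless $i=\ell$ and $\lambda\notin\mathbb Z$, we have $\operatorname{Hom}_A(\Delta_i,\Delta_j)=\operatorname{Hom}_A(\Delta_i,\Delta_j[q^{-1}])$.*

*Proof.* Suppose $v$ is a singular vector of degree $\mu_i$ in any module, and $q^Nv=0\ne q^{N-1}v$. Since $|Y_\ell|^2v=0$, the usual formula for the Laplacian gives
$$0=|Y_\ell|^2q^Nv=2N(2N+1+2\mu_{i,\ell})\,q^{N-1}v.$$
So $\mu_{i,\ell}=-N-\frac12$. But $\mu_{i,\ell}$ is $-\lambda-1$ for $i=\ell$, is $\lambda$ for $i=\ell+1$, and is $-1$ otherwise. Thus $i=\ell$ and $\lambda\notin\mathbb Z$.

The kernel and cokernel of $\Delta_j\to\Delta_j[q^{-1}]$ are $q$-torsion. If the kernel were nonzero, then by (S3) it would contain a nonzero singular vector of degree $\mu_\ell$, with $\lambda\notin\mathbb Z$. By (S2) this forces $j=\ell$, and the vector generates $\Delta_\ell$. That contradicts Lemma 1.

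So the map is injective. Outside the excluded case, $\Delta_i$ has no nonzero map to its cokernel, and the lemma follows. ∎

Next we describe $A[q^{-1}]$. Let $Z\subset\mathfrak g^\ell$ be the set where the last matrix is $\operatorname{diag}(r,-r)$ with $r\ne0$. From now on $p,s$ range over $1,\dots,\ell-1$. In $D(Z)$ put
$$a_p=x_p\partial_{x_p},\qquad b_p=y_p\partial_{y_p},\qquad c_p=z_p\partial_{z_p},\qquad w=\sum_p(a_p-b_p).$$
Let $H\subset G$ be the diagonal torus, and write $N_G(H)/H=\{1,\sigma\}$. Diagonalizing the last matrix gives $\{q\ne0\}=(G\times Z)/N_G(H)$.

Apply (F3) and take $G$-invariants. We have $D(G)^G=U(\mathfrak g)$, and $C$ corresponds to $\Omega$ because the Casimir operator on $G$ is bi-invariant. Choose $e,h,f$ so that $\operatorname{Lie}H$ acts on $G\times Z$ through $h-w$. Then (2) gives
$$A[q^{-1}]=B^\sigma,\qquad B=(U_\lambda\otimes D(Z))^H/(h-w).$$
Here $q=r^2$, $n_p=a_p+b_p+c_p$ and $n_\ell=r\partial_r$. The involution $\sigma$ swaps $a_p$ and $b_p$, fixes $c_p$, and sends $r$ to $-r$. In particular $B=B^\sigma\oplus rB^\sigma$, so $M[q^{-1}]=(B\otimes_AM)^\sigma$ for every $A$-module $M$.

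## 4. Monomial bases

Let $\Theta=\mathbb C[a_p,b_p,c_p,n_\ell]$. Call the points of $\operatorname{Spec}\Theta=\mathbb C^{3\ell-2}$ *exponents*. The *height* of an exponent is $(n_1,\dots,n_{\ell-1})$, that is, its degree with the last entry omitted. Heights are also compared lexicographically.

For $\gamma\in\mathbb Z^{3\ell-2}$ define $m_\gamma\in B$ as follows. Take the Laurent monomial in $x_p,y_p,z_p,r$ with exponent $\gamma$. Replace $x_p^{-1},y_p^{-1},z_p^{-1}$ by the corresponding derivatives. Multiply by $e^{w(\gamma)}$ if $w(\gamma)\ge0$, and by $f^{-w(\gamma)}$ otherwise. By PBW, the $m_\gamma$ form a basis of $B$ as a right $\Theta$-module. Let $B_-$ be the sum of the $m_\gamma\Theta$ with $\gamma$ of negative height.

For an exponent $\alpha$, the module $P(\alpha)=B\otimes_\Theta\mathbb C_\alpha$ therefore has the $\Theta$-eigenbasis
$$[\beta]=m_{\beta-\alpha}\otimes1,\qquad\beta\in\alpha+\mathbb Z^{3\ell-2}.$$
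A *wall* in this coset is a step $u-1\mid u$ between consecutive values of one of the functions $a_p,b_p,c_p,w$. For $a_p,b_p,c_p$ we require $u=0$. For $w$ we require $u\in\{-\lambda,\lambda+1\}$. The action of $B$ obeys one rule:

> **(∗)** In $P(\alpha)$, the vector $m_{\beta'-\beta}[\beta]$ is zero if some wall separates $\beta$ from both $\alpha$ and $\beta'$. Otherwise it is a nonzero multiple of $[\beta']$.

To see this, put $\phi(u)=(\lambda+u)(\lambda+1-u)$. Simplify $m_{\beta'-\beta}m_{\beta-\alpha}$ using
$$x_p\partial_{x_p}=a_p,\qquad \partial_{x_p}x_p=a_p+1,\qquad ef=\phi(h),\qquad fe=\phi(h+1),$$
and likewise for $y_p,z_p$. Each step $u-1\mid u$ that is taken and then retraced contributes a factor $u$, or $\phi(u)$ in the case of $w$. That factor vanishes exactly at a wall.

Let $\alpha_i$ be the exponent with $(a_1,\dots,a_{\ell-1},n_\ell)=\mu_i$ and all $b_p=c_p=0$. If $k<\ell$, then $w(\alpha_i)=\kappa$. If $k=\ell$, then $w(\alpha_i)=0$. Put
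$$V_i=P(\alpha_i)/BB_-[\alpha_i].$$
Let $K_i\subset\alpha_i+\mathbb Z^{3\ell-2}$ be the cone
$$a_p\ge0\ \ (p<k),\qquad a_p\le-1\ \ (p>k),\qquad b_p,c_p\ge0,\qquad w\ge\kappa,$$
where the last inequality is omitted if $k=\ell$.

**Lemma 3.** *The $[\beta]$ with $\beta\in K_i$ form a basis of $V_i$. The least height in $V_i$ is that of $\alpha_i$, and the vectors of this height form $\mathbb C[r^{\pm1}][\alpha_i]$.*

*Proof.* If $k<\ell$, let $\gamma$ run over the exponents of $x_k$ and of the monomials (5) with $p<\ell$. If $k=\ell$, let it run over the exponents of the $x_p,y_p,z_p$.

All inequalities defining $K_i$ are equalities at $\alpha_i$. Adding one $\gamma$ loosens one of them by $1$ and leaves the others unchanged. So $K_i$ is obtained from $\alpha_i$ by adding nonnegative integer combinations of the $\gamma$ and shifting $n_\ell$ by integers. Each $\gamma$ has positive height. The second assertion will therefore follow from the first.

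Each inequality says that $\beta$ lies on the same side of a certain wall as $\alpha_i$. By (∗), the $[\beta]$ with $\beta\notin K_i$ span a submodule. By comparing heights, this submodule contains $B_-[\alpha_i]$.

Conversely, $[\alpha_i-\gamma]\in B_-[\alpha_i]$, and $\alpha_i-\gamma$ lies across the wall belonging to $\gamma$. No other wall separates it from $\alpha_i$. Indeed, for $k<\ell$ the only other possible step is $a_k:t\to t-1$, or $a_k:t\to t+1$ when $k>1$. For $k=\ell$ it is $w:0\to\pm1$. By (1), none of these is a wall. So by (∗), $[\alpha_i-\gamma]$ generates every $[\beta]$ across the wall belonging to $\gamma$. ∎

Write $\sigma V_i$ for the twist of $V_i$ by $\sigma$.

**Lemma 4.** *If $k<\ell$, then $B\otimes_A\Delta_i=V_i\oplus\sigma V_i$, and $\sigma$ swaps the summands. If $k=\ell$, then $B\otimes_A\Delta_i=V_i$, and $\sigma$ fixes $[\alpha_i]$.*

*Proof.* Let $Q$ be the quotient of $B$ by the left ideal generated by $B_-$ and $n_1-\mu_{i,1},\dots,n_\ell-\mu_{i,\ell}$. We first prove the statement for $Q$.

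The elements $\partial_{z_p}$, $\partial_{x_p}\partial_{y_s}$ and $\partial_{x_p}f$ lie in $B_-$. Hence $BB_-$ contains
$$c_p,\qquad a_pb_s,\qquad a_p\phi(w).$$
So $Q=(B/BB_-)\otimes_\Theta\overline\Theta$, where $\overline\Theta$ is the quotient of $\Theta$ by these elements and by the relations $(n_1,\dots,n_\ell)=\mu_i$.

If $k<\ell$, then $a_k+b_k=t\ne0$ and $a_kb_k=0$, so $\overline\Theta$ splits into two factors. In one of them $a_k=t$, which forces all $b_s=0$. This factor is $\mathbb C_{\alpha_i}$, and similarly the other is $\mathbb C_{\sigma\alpha_i}$.

If $k=\ell$, then $b_p=-a_p$, so $a_pw=0$ and $a_p\phi(0)=0$. By (1), $a_p=0$, and $\overline\Theta=\mathbb C_{\alpha_i}$. Thus $Q$ has the stated form in both cases.

It remains to identify $Q$ with $B\otimes_A\Delta_i$. A homogeneous element of $B_-$ can be written as $r^{-2N}u+r^{-2N-1}u'$, with $u,u'\in A$ homogeneous of negative height. So $B_-\subset BI$, and $B\otimes_A\Delta_i$ is the quotient of $Q$ by the submodule generated by the vectors $g\cdot1$. Here $g$ runs over the generators of $I$ of height zero.

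Each such vector is homogeneous, $\sigma$-invariant and of least height. By Lemma 3 it is a multiple of $r^N([\alpha_i]\pm[\sigma\alpha_i])$ for some $N\in\mathbb Z$, or of $r^N[\alpha_i]$ if $k=\ell$. If it were nonzero, it would generate $Q$. Then $\Delta_i[q^{-1}]=0$, contrary to Lemma 1. ∎

## 5. Proof of (a) and (b)

By (S2), we need only consider pairs with $\mu_i>\mu_j$ and $\mu_i-\mu_j\in\mathbb Z^\ell$. This rules out the exceptional case of Lemma 2. Hence
$$\operatorname{Hom}_A(\Delta_i,\Delta_j)=\operatorname{Hom}_B(B\otimes_A\Delta_i,\,B\otimes_A\Delta_j)^\sigma.\tag{6}$$

**The pair $(i,j)=(\ell+1,\ell)$.** The $\alpha_{\ell+1}$-eigenspace of $V_\ell$ is spanned by $r^{2\lambda+1}[\alpha_\ell]$. This vector has least height, so $B_-$ kills it. It is $\sigma$-invariant exactly when $2\lambda+1$ is even. Thus $\operatorname{Hom}(\Delta_{\ell+1},\Delta_\ell)$ is $0$ in case (a) and $\mathbb C$ in case (b).

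**A criterion for all other pairs.** Now at least one module on the right of (6) has two summands swapped by $\sigma$. So (6) equals $\operatorname{Hom}_B(V_i,V_j)$, plus a term $\operatorname{Hom}_B(\sigma V_i,V_j)$ when both modules have two summands.

This extra term vanishes because $\sigma\alpha_i\notin K_j$. Indeed, the $b$-coordinates of $\sigma\alpha_i$ sum to the value $\kappa$ attached to $i$. If they are all nonnegative, then $\kappa=\lambda+1$ and $w(\sigma\alpha_i)=-\lambda-1$. But $w\ge-\lambda$ on $K_j$. We conclude:

> $\operatorname{Hom}(\Delta_i,\Delta_j)=\mathbb C$ if $\alpha_i\in K_j$ and the submodule $B[\alpha_i]\subset V_j$ has no exponent of smaller height than $\alpha_i$. Otherwise it is zero.

By (∗), the exponents of $B[\alpha_i]$ are the points of $K_j$ that lie beyond every wall separating $\alpha_j$ from $\alpha_i$. By Lemma 3, the height condition holds whenever all these points lie in $K_i$.

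**Case (b).** The only remaining congruent pairs are $(i,j)=(\bar k,k)$ with $k<\ell$. Here $a_k$ takes nonintegral values. So the only wall cutting $K_k$ is $w:\lambda\mid\lambda+1$, and the part beyond it is $K_{\bar k}$. Hence $\operatorname{Hom}(\Delta_{\bar k},\Delta_k)=\mathbb C$, which proves (b).

**Case (a).** Now $\lambda\ge\ell-1$, and the walls divide $\mathbb Z^{3\ell-2}$ into chambers. Let $\Gamma_i$ be the chamber of $\alpha_i$. These points are placed as follows.

- At $\alpha_k$ with $k\le\ell$, exactly the first $k-1$ of the $a_p$ are nonnegative, and $|w|\le\lambda$.
- At $\alpha_{\bar k}$ with $k<\ell$, exactly the first $k$ of the $a_p$ are nonnegative, and $w>\lambda$.
- $\Gamma_{\ell+1}=\Gamma_\ell$.

So the $\Gamma_i$ are distinct, except that $\Gamma_{\ell+1}=\Gamma_\ell$. For $k<\ell$, just two walls cut $K_k$, and they divide it as follows:

| | $a_k<0$ | $a_k\ge0$ |
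|---|---|---|
| $w\le\lambda$ | $\Gamma_k$ | $\Gamma_{k+1}$ |
| $w>\lambda$ | $\Gamma_{\bar k+1}$ | $\Gamma_{\bar k}$ |

For $k=1$ the lower left entry is empty, since $w<0$ when all $a_p<0$ and all $b_p\geq0$. The cone $K_{\bar k}$ is the bottom row. Finally,
$$K_\ell=K_{\ell+1}=\Gamma_\ell\cup\Gamma_{\ell+2}\cup\sigma\Gamma_{\ell+2}.$$
The following table therefore lists all remaining pairs with $\alpha_i\in K_j$.

| $j$ | $i$ | exponents of $B[\alpha_i]\subset V_j$ |
|---|---|---|
| $k$, with $1\le k<\ell$ | $k+1$, and also $\ell+1$ if $k=\ell-1$ | $\Gamma_{k+1}\cup\Gamma_{\bar k}$ |
| $k$, with $1\le k<\ell$ | $\bar k$ | $\Gamma_{\bar k}$ |
| $\ell$ or $\ell+1$ | $\ell+2$ | $\Gamma_{\ell+2}$ |
| $\bar k$, with $1<k<\ell$ | $\bar k+1$ | $\Gamma_{\bar k+1}$ |
| $k$, with $1<k<\ell$ | $\bar k+1$ | $\Gamma_{\bar k+1}\cup\Gamma_{\bar k}$ |

In the first four rows the exponents lie in $K_i$, so $\operatorname{Hom}(\Delta_i,\Delta_j)=\mathbb C$. In the last row they include $\alpha_{\bar k}$, whose height is smaller than that of $\alpha_{\bar k+1}$, so $\operatorname{Hom}(\Delta_i,\Delta_j)=0$. The first four rows are exactly the list in (a). This completes the proof of the theorem. ∎

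## 6. A by-product: composition factors

By (S1)–(S3), each $\Delta_i$ has a unique simple quotient $S_i$, and these are all the simple objects of $\mathcal O$.

**Corollary.** *Let $\lambda\in\mathbb Z$. The composition factors of $\Delta_j$ are $S_j$ and those $S_i$ for which $(j,i)$ occurs in the last table, including its last row. Each has multiplicity one.*

*Proof.* By the proof of Lemma 2, $S_j$ is not $q$-torsion, so $S_j[q^{-1}]$ is simple. Hence $B\otimes_AS_j$ is a nonzero quotient of $B\otimes_A\Delta_j$ with no proper nonzero $\sigma$-stable submodule. By (∗), the basis vectors of $V_j$ outside $\Gamma_j$ span a submodule, and each one inside $\Gamma_j$ generates $V_j$. So the exponents of $B\otimes_AS_j$ are $\Gamma_j\cup\sigma\Gamma_j$, each occurring once.

For a subquotient $M$ of a standard module, take the span of the $\alpha_i$- and $\sigma\alpha_i$-eigenvectors in $B\otimes_AM$. Let $\chi_i(M)$ be the dimension of its $\sigma$-invariant part. Then $\chi_i$ is additive, and $\chi_i(S_j)=\delta_{ij}$. For $\{i,j\}=\{\ell,\ell+1\}$ this uses that $2\lambda+1$ is odd. Thus $\Delta_j$ has finite length and $[\Delta_j:S_i]=\chi_i(\Delta_j)$. Lemma 4 and the description of the cones in §5 give the stated values. ∎

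For $\ell=2$ this agrees with the corollary in [Ts, §6.4]. For $\ell\ge3$ it corrects that corollary, which omits the factor $S_{2\ell+2-k}$ of $\Delta_k$ for $1<k<\ell$.
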